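\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\Gamma}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}

\begin{document}

\title[Quotients of absolute Galois groups]{Elementary
Abelian-by-Cyclic Quotients of Absolute Galois Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parskip 8pt plus 2pt

Fix a prime $p$. A finite Galois extension $E/F$ gives a quotient
$T_{E/F}=G_F/G_E^p[G_E,G_E]$ of the absolute Galois group $G_F$.
Benson, Lemire, Min\'a\v{c} and Swallow \cite[\S 1]{BLMS} determined
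the groups that arise in this way when $[E:F]=p$ and $F$ has
characteristic $p$ or contains a primitive $p$th root of unity
$\xi_p$. We determine them, for the same fields, when $E/F$ is cyclic
of any degree $p^n$. In section~\ref{se:t} we encode $T_{E/F}$ in a
module of crossed homomorphisms. In sections~\ref{se:st} and
\ref{se:lg} we prove a local-global principle for cyclic extensions
whose norms lie in finitely many $p$th-power classes. The
classification follows in sections~\ref{se:tr} and \ref{se:pf}. In
section~\ref{se:all} we allow any finite Galois group and classify
$T_{E/F}$ up to a free module in the kernel.

A \emph{$T$-group over} a finite group $G$ is a profinite extension
$1\to N\to T\to G\to 1$ with $N$ abelian of exponent dividing $p$.
Isomorphisms are taken over $G$. Suppose that $G$ is cyclic of order
$q=p^n$, let $\sigma\in T$ lift a generator, and let $M_i$ be the
cyclic $\Fp G$-module of dimension $i$. Then $T$ is determined by the
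module $N$ and the integer
\[
    u=\max\{i\le q:\ \sigma^q\in N^{(\sigma-1)^{i-1}}\}.
\]
We speak of the \emph{real case} when $p=2$ and $u=q/2+1$.

\begin{theorem}\label{th:1}
Let $T$ be a $T$-group over a cyclic group of order $q=p^n>2$. Then
$T\simeq T_{E/F}$ for some field $F$ of characteristic $p$ or
containing $\xi_p$ if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] We have $u<q$, and for some cardinals $w_0,\dots,w_n$,
\[
    N/\langle\sigma^q\rangle\simeq
    M_1^{w_0}\times M_p^{w_1}\times\dots\times M_{p^n}^{w_n}.
\]
\item[(b)] If $w_0=w_n=0$, then all $w_i$ vanish, except possibly
$w_{n-1}$ in the real case.
\item[(c)] Suppose that $w_0+w_n=1$ and that we are not in the real
case. Let $a_1<\dots<a_r$ be the indices $i<n$ with $w_i\ne0$. Then
there is no $j$ with $1\le j\le r/2-1$ such that
\[
    u=p^{a_{r+1-j}}+1\quad\text{and}\quad
    w_{a_i}=w_{a_{r+1-i}}=1\ \text{ for }1\le i\le j.
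\]
\end{enumerate}
When they hold, $F$ may be chosen of characteristic $0$ with $G_F$ a
pro-$p$-group.
\end{theorem}

For $n=1$, conditions (b) and (c) are empty and we recover the theorem
of \cite{BLMS}, where it is also shown that every $T$-group occurs for
$q=2$. In general (b) and (c) are empty once $N$ has two free factors.

The new conditions restrict the shapes of relators. Write
${}^0[\sigma,\tau]=\tau$ and
${}^e[\sigma,\tau]=[\sigma,{}^{e-1}[\sigma,\tau]]$, and let $\Phi$
denote the Frattini subgroup.

\begin{corollary*}
Let $p$ be odd, let $S$ be the free pro-$p$-group on $\sigma$ and a
nonempty family $(\tau_i)_{i\in I}$, and let $S_0$ be the closed normal
subgroup generated by $\sigma^{p^n}$ and the $\tau_i$. Let $\G$ be the
quotient of $S$ by relators $r_i$, $i\in I$, and by any further
relators in $\Phi(S_0)$. Suppose that, modulo $\Phi(S_0)$, either
\begin{enumerate}
\item $r_i\equiv{}^{p^{b_i}}[\sigma,\tau_i]$ with $0<b_i<n$ for all
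$i$; or
\item $n=4$, two of the relators are $r_0\equiv[\sigma,\tau_0]$ and
$r_3\equiv\sigma^{p^4}\cdot{}^{p^3}[\sigma,\tau_3]$, and the others are
as in \textup{(1)}, the set of their $b_i$ being $\{1,2\}$.
\end{enumerate}
Then $\G$ is not an absolute Galois group.
\end{corollary*}

For an arbitrary finite group $G$, let $Z(T)$ be the $\Fp G$-module of
continuous crossed homomorphisms $T\to\Fp G$. For a cardinal $\lambda$
put $T[\lambda]=(\Fp G)^\lambda\rtimes T$. Following \cite{CTS}, call a
torsion-free $\Z G$-module $L$ \emph{coflasque} if $H^1(H,L)=0$ for all
$H\le G$. We do not require $L$ to be finitely generated.

\begin{theorem}\label{th:2}
Let $T$ be a $T$-group over a finite group $G$, and let
$\kappa\ge\dim H^1(N,\Fp)$ be infinite. The following are equivalent:
\begin{enumerate}
\item $Z(T)\simeq L/pL$ for a coflasque module $L$;
\item $T[\kappa]\simeq T_{E/F}$ for some field $F\supset\Q(\xi_p)$;
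\item $T[\lambda]\simeq T_{E/F}$ for some cardinal $\lambda$ and some
field $F$.
\end{enumerate}
\end{theorem}

When $\xi_p\in F$, the module $N$ is dual to $E^\times/E^{\times p}$.
Min\'a\v{c}, Schultz and Swallow decomposed this module for cyclic
extensions of degree $p^n$ \cite{MSS1}, and the necessity of (a) is in
substance their result. In \cite{MSS2} they showed that each permitted
value of $u$ occurs. The full realization problem was solved for $n=1$
in \cite{MSw}, and Theorem~\ref{th:1} solves it for all $n$. The module
of a biquadratic extension is decomposed in \cite{CMSS}.

For finite $T$, the necessity of (b) and (c) could also be derived from
the Elementary Type Conjecture, recently proved by Pstr\k{a}gowski
\cite{P}. That theorem concerns finitely generated groups and does not
apply when $T$ is infinite. We do not use it, but the argument in
section~\ref{se:st} is his. The valuations that we find when $w_n=0$
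are of the kind familiar from the theory of rigid elements \cite{K,E}.

We do not obtain an exact classification for every $G$. For noncyclic
$G$, Theorem~\ref{th:2} decides whether $T$ itself occurs when $N$ has
a free factor of rank $\kappa$, and otherwise it gives only a necessary
condition. Theorem~\ref{th:1} shows that this condition need not be
sufficient.

\section{$T$-groups}\label{se:t}

Let $G$ be a finite group, $R=\Fp G$, and $\chi\colon\G\to G$ a
continuous homomorphism from a profinite group. Let $Z(\G)$ be the
group of continuous crossed homomorphisms $\G\to R$, where $\G$ acts by
left multiplication. It is a right $R$-module, induced from the
corresponding module for $\chi(\G)$. The element
$z\colon\gamma\mapsto\chi(\gamma)-1$ generates the coboundaries. If
$\chi$ is onto with kernel $\Delta$, then
$Z(\G)=Z(\G/\Delta^p[\Delta,\Delta])$, and Shapiro's lemma gives an
exact sequence
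\begin{equation}\label{eq:seq}
    0\to R/R^G\xrightarrow{\,z\,} Z(\G)\to H^1(\Delta,\Fp)\to0.
\end{equation}

For a field $k$ we write $Z(k)=Z(G_k)$. For $H\le G$, the group
$Z(k)^H$ consists of the crossed homomorphisms into $\Fp[G/H]$. If
$\xi_p\in k$, its quotient by the coboundaries is
$k_H^\times/k_H^{\times p}$, where $k_H$ is the \'etale $k$-algebra
corresponding to $G/H$. For $H'\le H$ the trace $Z(k)^{H'}\to Z(k)^H$
induces the norm and is onto on coboundaries. Hence
\begin{equation}\label{eq:norm}
    Z(k)^H/\tr Z(k)^{H'}\simeq
    k_H^\times/N(k_{H'}^\times)k_H^{\times p}.
\end{equation}
We denote Pontrjagin duals by ${}^\vee$.

\begin{lemma}\label{le:det}
A $T$-group over $G$ is determined by the pair $(Z(T),z)$.
\end{lemma}

\begin{proof}
Sending $t$ to the pair formed by evaluation at $t$ and $\chi(t)$
defines a homomorphism from $T$ to the subgroup
$\{(\phi,g):\phi(z)=g-1\}$ of $\Hom_R(Z(T),R)\rtimes G$. By
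\eqref{eq:seq}, its restriction to the kernels over $G$ is the duality
isomorphism $N\to\Hom_R(N^\vee,R)\simeq N^{\vee\vee}$.
\end{proof}

The next lemma is a form of Hilbert's Theorem 90; compare the Kummerian
property of \cite{EQ}.

\begin{lemma}\label{le:h90}
For any field $k$ and any $\chi\colon G_k\to G$, we have
$Z(k)\simeq L/pL$ for a coflasque $\Z_pG$-module $L$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be the $p$-adic cyclotomic character divided by its
part of order prime to $p$, and let $\vartheta=1$ in characteristic
$p$. For every finite separable $K/k$ the map
$H^1(K,\Z_p(\vartheta))\to H^1(K,\Fp)$ is onto. This follows from
Kummer theory over $K(\xi_p)$ and corestriction, or in characteristic
$p$ from $H^2(K,\Fp)=0$. Let $L$ be the module of continuous crossed
homomorphisms $G_k\to\Z_pG(\vartheta)$. By Shapiro's lemma,
$L^H\to Z(k)^H$ is onto for every $H$. Thus $L/pL=Z(k)$, and the
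$p$-primary group $H^1(H,L)$ has no element of order $p$.
\end{proof}

From now until section~\ref{se:all} let $G=\Z/p^n\Z$ and $q=p^n$. Put
\[
    H_i=p^iG,\qquad \G_i=\chi^{-1}(H_i),\qquad
    P_i=\Fp[G/H_i]=M_{p^i},\qquad \rho=\sigma-1.
\]
If $\G$ is a Galois group over $k$, let $K_i$ be the fixed field of
$\G_i$. We say that $\chi$ \emph{lifts on} $\G_i$ if its restriction to
$\G_i$ lifts to a homomorphism into $\Z/p^{n+1}\Z$.

Every $R$-module $Z$ is a direct sum of modules $M_j$, and the
multiplicity of $M_j$ is the dimension of
$(Z^G\cap Z\rho^{j-1})/(Z^G\cap Z\rho^j)$. For $Z=Z(\G)$ put
\[
    V=Z^G=H^1(\G,\Fp),\qquad
    S_i=Z^G\cap Z\rho^{p^i-1}=\cor H^1(\G_i,\Fp),
\]
with $S_{n+1}=0$.

\begin{lemma}\label{le:cyc}
Let $T$ be a $T$-group over $G$, and let $k$ be a field.
\begin{enumerate}
\item $T$ is determined by $N$ and $u$. If $u=q$, then $M_{q-1}$ is a
summand of $Z(T)$. If $u<q$, then $N/\langle\sigma^q\rangle$ is
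obtained from $N$ by replacing one factor $M_u$ by $M_{u-1}$, we have
$Z(T)\simeq M_q\oplus(N/\langle\sigma^q\rangle)^\vee$, and
$\chi\bmod p$ lies in $S_n$.
\item For $r<n$, $\chi$ lifts on $T_r$ if and only if $u\le p^r$.
\item For any $\chi\colon G_k\to G$, the module $Z(k)$ is a direct sum
of modules $P_i$, with multiplicities $\dim S_i/S_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). A crossed homomorphism on $T$ amounts to a $G$-homomorphism
$\phi\colon N\to R$ and a value $c\in R$ at $\sigma$, subject to
$\rho^{q-1}c=\phi(\sigma^q)$. If $u=q$, we may change the lift $\sigma$
so that $\sigma^q=1$, and the assertions follow.

Let $u<q$. Choose $x\in N$ with $x^{\rho^{u-1}}=\sigma^q$, and a
character $f$ of $N$ which kills $N^{\rho^u}$ but not $\sigma^q$. The
modules generated by $x$ and $f$ are isomorphic to $M_u$ and pair
perfectly. So $N=M_u\times N'$ with $\sigma^q=x^{\rho^{u-1}}$ in the
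first factor, and this determines $T$. The crossed homomorphisms with
$c=0$ form the dual of $N/\langle\sigma^q\rangle$. A free complement is
generated by the one with $c=1$, $\phi(x)=\rho^{q-u}$ and $\phi(N')=0$.
Its product with $\rho^{q-1}$ is $\chi\bmod p$.

(2). A lift exists exactly when some $H_r$-invariant character of $N$
is nonzero on $\sigma^q$, that is, when
$\sigma^q\notin N^{\rho^{p^r}}$.

(3). Write $Z=Z(k)=L/pL$ as in Lemma~\ref{le:h90}. We must show that
each $x\in Z^G$ of the form $y\rho^{p^i}$, $i<n$, lies in
$Z\rho^{p^{i+1}-1}$. Since $y$ is fixed by $H_{i+1}$, we may pass to
$L^{H_{i+1}}$ and assume that $n=i+1$. Put $H=H_i$ and
$\tau=\sigma^{p^i}$, and let $\nu_H$ and $\nu_G$ be the norm elements.
Lift $x$ to $\tilde x\in L^G$, and write
$\tilde x=\tilde y(\tau-1)+pl$. Applying $\nu_H$ and dividing by $p$
gives $\tilde x=l\nu_H$. Thus $\nu_H$ kills $l(\sigma-1)$, and
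$H^1(H,L)=0$ gives $l(\sigma-1)=l'(\tau-1)$. Then $l$ is congruent to
$l'(1+\sigma+\dots+\sigma^{p^i-1})$ modulo $L^G$, so
$\tilde x\in l'\nu_G+pL$, as required.
\end{proof}

It follows that $T_{E/F}$ has $u<q$ when $q>2$, and also when $q=2$ and
$\chi$ lifts. It also follows that condition (a) is necessary over
every field.

\section{Steinberg Forms of Finite Rank}\label{se:st}

A \emph{V-topology} on a field is a nondiscrete Hausdorff field
topology such that for each neighborhood $U$ of $0$ there is another
one, $U'$, for which $xy\in U'$ implies $x\in U$ or $y\in U$. These are
exactly the topologies induced by nontrivial valuations and absolute
values \cite[Theorem~B.1]{EP}. Finitely many distinct V-topologies
satisfy the approximation theorem: nonempty open sets, one for each
topology, have a common point \cite[\S 4]{PZ}.

A \emph{Steinberg form} on a field $k$ is a bimultiplicative map
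$\omega\colon k^\times\times k^\times\to\Fp$ with $\omega(x,1-x)=0$. It
is skew-symmetric. It has \emph{finite rank} if its radical has finite
index. The following is a variant of \cite[Theorem~2.1]{P}, which
treats direct summands of Milnor $K$-theory. We give that proof in the
form needed here.

\begin{proposition}\label{pr:st}
Let $\omega$ be a Steinberg form of finite rank on $k$. There are
finitely many V-topologies on $k$ such that the radical of $\omega$
contains every element sufficiently close to $1$ in all of them.
\end{proposition}

\begin{proof}
Let $\pi\colon k^\times\to W$ be the quotient by the radical. We use
induction on $\dim W$ and may assume that $W\ne0$. Then $k$ is
infinite, since $K_2$ of a finite field vanishes. Suppose that
$W=X\oplus X^\perp$ with both terms nonzero, and that the form pulled
back from $X^\perp$ is Steinberg. Then $\omega$ is a sum of two
Steinberg forms of smaller rank, and we are done. So assume that there
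is no such decomposition.

For a finite set $A\subset k^\times$ and $x\in k$, let $X_A(x)$ be the
span of the $\pi(1-x/a)$, $a\in A$, with $X_A(x)=W$ if $x\in A$. Put
$U_A=\{x:X_A(x)=0\}$. Then $cU_A=U_{cA}$,
$U_A\cap U_B=U_{A\cup B}$, and $\bigcap_A U_A=\{0\}$. Since $\ker\pi$
has finite index and $k$ is infinite, each $U_A$ contains a nonzero
element \cite[Proposition~1.3]{T}. We claim that
\begin{equation}\label{eq:perp}
    \pi(b-x)-\pi(c-x)\in X_A(x)^\perp
    \qquad(b,c\in U_A,\ x\notin U_A).
\end{equation}
If $x\in A$, both terms equal $\pi(-x)$. Otherwise the Steinberg
relation for $(b-x)/(a-x)$ shows that $\pi(b-x)-\pi(a-x)$ is orthogonal
to $\pi(1-x/a)$, and we subtract the same relation for $c$.

Choose a finite set $D\subset k\setminus\{0,1\}$ representing all pairs
$(\pi(f),\pi(1-f))$. Choose $c\ne0$ with $\{c\}\cup cD\subset U_A$, and
put $B=A\cup\{c\}\cup cD$. Suppose that $X=X_A(x)=X_B(x)$ is neither
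$0$ nor $W$. For $f\in D$ the elements
\[
    \alpha_f=\pi\Bigl(\frac{fc-x}{c-x}\Bigr),\qquad
    \beta_f=\pi\Bigl(\frac{c-fc}{c-x}\Bigr)
\]
are orthogonal, and they are congruent to $\pi(f)$ and $\pi(1-f)$
modulo $X$. By \eqref{eq:perp}, $\alpha_f\in X^\perp$. So
$W=X+X^\perp$, and the sum is direct by dimension. The components of
$\pi(f)$ and $\pi(1-f)$ in $X^\perp$ are then orthogonal, contrary to
our assumption. Thus $X_B(x)$ is larger than $X_A(x)$ whenever the
latter is neither $0$ nor $W$.

Iterating, we find $B\supset A$ with $X_B(x)=W$ for all $x\notin U_A$.
Then \eqref{eq:perp}, applied to $B$ with $c=0$, gives $\pi(1-b/x)=0$
for $b\in U_B$ and $x\notin U_A$. For any finite set $A'$, and
$B'=A'B$, we obtain
\begin{equation}\label{eq:div}
    b/x\in U_{A'}\qquad(b\in U_{B'},\ x\notin U_A).
\end{equation}

If $\pi(a)\ne0$, then $x$ and $1/x$ do not both lie in
$U_{\{1,a,1/a\}}$, for otherwise $\pi(-x)=\pi(-x/a)=0$. If
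$\pi(1-1/a)\ne0$, then $x$ and $1-x$ do not both lie in
$U_{\{a,1-a\}}$, for otherwise $\pi(-a)=\pi(x-a)=\pi(1-a)$. Take the
$U_A$ as neighborhoods of $0$. These two facts and \eqref{eq:div} show
that $xy$ and $y/(1-x)$ tend to $0$ with $x$ and $y$. Hence
$1-x-y=(1-x)(1-y/(1-x))$ lies in $\ker\pi$ for small $x$ and $y$, and
after scaling we see that $x+y$ tends to $0$ too. So the $U_A$ define a
field topology. It is a V-topology by \eqref{eq:div}, and $\pi$
vanishes on $1-U_{\{1\}}$.
\end{proof}

\section{A Local-Global Principle}\label{se:lg}

In this section and the next, all fields contain $\xi_p$ and so have
characteristic different from $p$. We call a valuation \emph{tame} if
its residue characteristic is not $p$. The modules $P_i$ with $i<n$ are
fixed by $H_{n-1}$. So if $\chi\ne0$ and $Z(F)$ has only finitely many
summands $P_n$, then \eqref{eq:seq} gives
\begin{equation}\label{eq:fin}
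    [K_n^\times:K_{n-1}^\times K_n^{\times p}]<\infty.
\end{equation}

\begin{proposition}\label{pr:lg}
Let $F$ be countable, and let $\chi\colon G_F\to G$ have image
containing $H_d$, where $d<n$. If $|H_d|=2$, assume that $\chi$ lifts
on $\G_d$. Suppose that $Z(F)$ has finitely many summands $P_n$. Then
there are finitely many nontrivial valuations of $F$, each tame or of
rank one, whose henselizations $F_j$ have the following properties.
Each $Z(F_j)$ has a summand $P_n$, and the restriction map
\[
    Z(F)\to\textstyle\bigoplus_j Z(F_j)
\]
is a split surjection whose kernel is a sum of modules $P_i$ with
$i>d$.
\end{proposition}

\begin{proof}
By inducing from the image we may assume that $\chi$ is onto. Put
$E=K_n$, $K=K_d$ and $K'=K_{d+1}$. Let $\Sigma$ be the set of
V-topologies on $E$ fixed by $H_d$. None is archimedean: otherwise
$H_d$ would be generated by the image of a complex conjugation, and
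$\chi$ would not lift on $\G_d$.

Represent each orbit of $G$ in $\Sigma$ by a valuation of $E$, of rank
one if possible. If this is not possible, the maximal ideals of the
valuations inducing the topology form a base at $0$. We then take a
coarse one, which is tame and is fixed by the stabilizer of the
topology. In both cases the conjugates of the valuation are pairwise
equal or independent. Let $F_j$ be the henselization of $F$ at the
$j$th valuation. The image of $G_{F_j}$ contains $H_d$, so $Z(F_j)$ has
a summand $P_n$ by Lemma~\ref{le:cyc}.

\emph{Step 1}: for any finite set of orbits, the restriction map $\phi$
is a split surjection. By approximation, $K_i^\times$ maps onto the
$p$th-power classes of $\prod_j K_i\otimes F_j$. Taking norms, we see
that $S_i(F)$ maps onto $\bigoplus_j S_i(F_j)$. Decompose the target of
$\phi$ into modules $P_i$. For the generator $y$ of each summand $P_i$,
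choose $\psi(y)\in Z(F)^{H_i}$ with
$\phi\psi(y)\rho^{p^i-1}=y\rho^{p^i-1}$. This defines a homomorphism
$\psi$ such that $1-\phi\psi$ kills $\ker\rho$. So $1-\phi\psi$ is
nilpotent and $\phi\psi$ is invertible.

Since each orbit contributes a summand $P_n$, the set $\Sigma$ is
finite.

\emph{Step 2}: an element of $K^\times$ close enough to $1$ in every
topology of $\Sigma$ is a norm from $K'$. By Lemma~\ref{le:cyc}(1) for
$E/K$, we can write $K'=K(\sqrt[p]{a})$ with $a=N_{E/K}(\alpha)$. The
group $B=K^\times/N(K'^\times)$ embeds in $H^2(K,\Fp)$ by
$b\mapsto(a)\cup(b)$. Extend a given $\lambda\in B^\vee$ to
$H^2(K,\Fp)$, and put
\[
    \omega(x,y)=\lambda\bigl(\cor_{E/K}((x)\cup(y))\bigr),
    \qquad x,y\in E^\times.
\]
This is a Steinberg form, and $\omega(\alpha,b)=\lambda(b)$ for
$b\in K^\times$. It vanishes on $K_{n-1}^\times\times K_{n-1}^\times$,
so it has finite rank by \eqref{eq:fin}. By Proposition~\ref{pr:st},
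$\lambda$ vanishes on all $b$ close to $1$ in a certain finite set of
V-topologies of $K$.

We may discard those topologies which have $p$ extensions to $K'$.
Indeed, by approximation there is $y\in K'$ whose norm is close to $b$
in these and close to $1$ in the others, and
$\lambda(b)=\lambda(b/N(y))$. The remaining topologies lie below
members of $\Sigma$, because $H_d$ is a cyclic $p$-group.

Since $K$ is countable, the join of the topologies in $\Sigma$ has a
decreasing sequence of subgroups of $K^\times$ as a base at $1$. We
have shown that the compact group $B^\vee$ is the union of their
annihilators. By Baire's theorem one annihilator is open, and so a
later one is all of $B^\vee$. This proves Step 2.

\emph{Step 3}. Use all the orbits. Choose the valuations that are not
of rank one so coarse that their principal units are close enough to
$1$ for Step 2. If $b\in K^\times$ is a norm from every
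$K'\otimes F_j$, approximation gives $y\in K'$ such that Step 2 applies
to $b/N(y)$. So $b$ is a norm. By \eqref{eq:norm} and Step 1, the
kernel $W$ of $\phi$ satisfies $W^{H_d}=\tr W^{H_{d+1}}$. This excludes
summands $P_i$ with $i\le d$.
\end{proof}

\begin{lemma}\label{le:wild}
Let $k$ be henselian for a valuation $v$ of rank one and residue
characteristic $p$. Suppose that $\chi(G_k)=H_s\ne0$ and that $Z(k)$
has finitely many summands $P_n$. Then either $Z(k)$ is free, or
$Z(k)\simeq P_s\oplus P_n^{h}$ with $h\ge2$.
\end{lemma}

\begin{proof}
Put $K=K_{n-1}$ and $E=K_n=K(\sqrt[p]{a})$. By \eqref{eq:fin}, the
norms from $E$ lie in finitely many classes of
$K^\times/K^{\times p}$. For $\gamma>0$ write
$U^\gamma=\{1+x\in K:v(x)\ge\gamma\}$.

\emph{The case of a discrete valuation}. Normalize $v(K^\times)=\Z$,
and suppose that the residue field is infinite. If $E/K$ is unramified,
then $U^1$ consists of norms, $U^1\cap K^{\times p}\subset U^2$, and
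$U^1/U^2$ is infinite. This is a contradiction. Otherwise
$O_E=O_K[y]$, and $\Omega_{O_E/O_K}/\m_E\Omega_{O_E/O_K}$ is a line
spanned by $dy$. The logarithmic derivative maps
$O_E^\times/O_K^\times O_E^{\times p}$ to this line and takes
infinitely many values $dy/(y+x)$, $x\in O_K$. Since
$O_K^\times O_E^{\times p}$ has index at most $p$ in
$O_E^\times\cap K^\times E^{\times p}$, this contradicts
\eqref{eq:fin}.

So the completion of $k$ is a finite extension of $\Q_p(\xi_p)$. Then
$\dim V\ge3$, and by local class field theory $S_i$ has codimension one
in $V$ for $s<i\le n$. This gives the second alternative.

\emph{The case of a dense value group}. Put $c=pv(p)/(p-1)$, so that
$U^\gamma\subset K^{\times p}$ for $\gamma>c$. Expanding $(1+y)^p$
shows the following. If $0<v(x)<\gamma\le c$ and
$1+x\in K^{\times p}U^\gamma$, then for some $y$,
\begin{equation}\label{eq:wild}
    v(x-y^p)\ge\min\{\gamma,\ v(p)+v(x)/p\}>v(x).
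\end{equation}
If $a\notin K^{\times p}(1+\m_K)$, it follows that norms $1-ax^p$ with
different values $v(ax^p)\in(0,c)$ lie in different classes. This is
impossible, so we may take $a=1-b$ with $v(b)>0$. If $v(y)>0$ and
$v(by)>c$, the Steinberg relation for $(1-b)/(1-by)$ gives
$(1-b)\cup(1-y)=0$. Hence $U^\gamma$ consists of norms for all $\gamma$
close to $c$.

The images of these groups in $K^\times/K^{\times p}$ are finite, so
they are constant for $\gamma$ in some interval $[c-\epsilon,c)$. Every
$p$th-power class contains an $x$ with
$c-\epsilon\le v(x)\le c-\epsilon/2$. Applying \eqref{eq:wild} to this
$x$ gives $K^\times=K^{\times p}U^{\epsilon/4}$. Now let
$1+x\in U^\gamma$ with $\gamma<c$, write $x\in y^pU^{\epsilon/4}$, and
divide by $(1+y)^p$. We obtain
\[
    U^\gamma\subset K^{\times p}U^{\gamma'},\qquad
    \gamma'=\min\{\gamma+\epsilon/4,\ v(p)+\gamma/p\}.
\]
On iteration $\gamma$ tends to $c$. So every element of $K^\times$ is a
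norm, and $Z(k)$ is free by \eqref{eq:norm}.
\end{proof}

\section{Triples}\label{se:tr}

Passing to henselizations and residue fields shortens a cyclic
extension from both ends. The following definition keeps track of this.
Let $0\le s<t\le n$. A \emph{triple of type $[s,t]$} over $k$ consists
of the maximal pro-$p$-quotient $\G$ of $G_k$, its cyclotomic character
$\theta$, and a homomorphism $\chi\colon\G\to G$ with image $H_s$,
where $\xi_{p^{n-t}}\in k$. For a triple, $Z(\G)$ is always formed with
respect to $\G\to G/H_t$, and we require it to have a summand $P_t$. By
Lemma~\ref{le:cyc} this is automatic unless $p=2$, $s=n-1$ and $\chi$
does not lift. Thus
\[
    Z(\G)\simeq P_t\oplus\textstyle\bigoplus_{i=s}^tP_i^{(w_i)}.
\]
We call $w=(w_i)$ the \emph{vector} of the triple, and we write $e_i$
for the unit vectors.

An integer $r$ with $0\le r\le t$ is \emph{good} if $\chi$ lifts on
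$\G_r$ and $\xi_{p^{n-t+1}}\in K_r$. If $r<t$ is good, so is $r+1$. The
\emph{index} is the largest $r$ that is not good, or $-\infty$ if there
is none. The triple is \emph{real} if $p=2$ and the index is $n-1$. For
type $[0,n]$ and $q>2$, Lemma~\ref{le:cyc} shows that $w$ is the vector
in Theorem~\ref{th:1} and that the index $m$ satisfies $u=p^m+1$, where
$p^{-\infty}=0$. By Kummer theory,
\begin{equation}\label{eq:kum}
    \xi_{p^{n-r+1}}\in K_r\ \Longrightarrow\
    \chi\text{ lifts on }\G_r.
\end{equation}

A tame valuation $v$ of $k$ is \emph{$p$-henselian} if
$1+\m\subset k^{\times p}$. In that case $\G=A\rtimes\bar\G$, where
$\bar\G$ is the maximal pro-$p$ Galois group of the residue field,
$A\simeq\Z_p^\kappa$ with $\kappa=\dim v(k^\times)/pv(k^\times)$, and
$\bar\G$ acts on $A$ through $\theta$. (See \cite[\S 1]{JW} or
\cite[Chapter~22]{E}.)

\begin{lemma}\label{le:tame}
Let $\G=A\rtimes\bar\G$ as above carry a triple of type $[s,t]$ with
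vector $w$. Define $t'$ by $\chi(A)+H_t=H_{t'}$.
\begin{enumerate}
\item If $t'=s$, then $w=(\dim V-1)e_s$.
\item If $t'>s$, then $\bar\G$ carries a triple of type $[s,t']$ with
the same index. Its vector $\bar w$ satisfies $w=\bar w+\kappa e_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $V=\bar V\oplus H^1(A,\Fp)$. For $s<i\le t'$ we have
$\G_i=A\rtimes\bar\G_i$. Corestriction kills the classes restricted
from $\G$, so $S_i=\bar S_i$. For $t'<i\le t$, the group
$A/(A\cap\G_i)$ is cyclic and $\G_i$ maps onto $\bar\G_{t'}$. So the
classes restricted from $\G_{t'}$ have codimension at most one in
$H^1(\G_i,\Fp)$. Since $S_t\ne0$, we get $\dim S_i=1$. The formulas for
$w$ follow.

Since $\chi$ is a homomorphism, $\theta-1$ kills $\chi(A)$. Hence
$\xi_{p^{n-t'}}\in k$, and by \eqref{eq:kum} every $r$ with $t'<r\le t$
is good. For $r\le t'$, a lift of $\chi$ on $\G_r$ consists of a lift
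on $\bar\G_r$ and a $\bar\G_r$-invariant lift on $A$. The latter exists
if $\xi_{p^{n-t'+1}}\in K_r$, and when $t'<t$ only then. So $r$ is good
for $\G$ exactly when it is good for $\bar\G$.
\end{proof}

Call a pair $(\G,\theta)$ \emph{Galois} if $\G$ is a pro-$p$-group that
is the absolute Galois group of a field of characteristic $0$, with
cyclotomic character $\theta$. The next lemma collects known
constructions; compare \cite{JW,EH}.

\begin{lemma}\label{le:gal}
The pair $(\Z_p,\theta)$ is Galois for every
$\theta\colon\Z_p\to1+p\Z_p$, and so is every free pro-$p$-group with
$\theta=1$. Galois pairs are closed under
$\G\mapsto\Z_p^\kappa\rtimes\G$, with action through $\theta$, and
under free pro-$p$ products $\G_1\star\G_2$.
\end{lemma}

\begin{proof}
The free groups are realized over algebraically closed constant fields
in \cite[\S 1]{BLMS}. For $\theta\ne1$, the pair $(\Z_p,\theta)$ is a
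subgroup of $G_\Q$. For the semidirect product take generalized power
series with value group $\Z_{(p)}^{(\kappa)}$.

For the free product, realize $\G_1$ and $\G_2$ over fields $L_1$ and
$L_2$ of the same uncountable cardinality, each henselian for a
nontrivial valuation with divisible value group and residue
characteristic $0$. Every nonempty open set has full transcendence
degree. By transfinite recursion we can therefore choose transcendence
bases $(x_\alpha)$ of $L_1$ and $(y_\alpha)$ of $L_2$ such that the
points $(x_\alpha,y_\alpha)$ are dense in $L_1\times L_2$. Identify
$x_\alpha$ with $y_\alpha$. Embed $L_1$ and $L_2$ in an algebraic
closure of the field generated by the $x_\alpha$, so that their Galois
groups lie in one Sylow pro-$p$-subgroup. Put $k=L_1\cap L_2$.

Then $G_k$ is a pro-$p$-group generated by $\G_1$ and $\G_2$, and $k$
is dense in $L_1\times L_2$. So $V(k)=V_1\oplus V_2$. Consider the
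tensors $x\otimes(1-x)$ with $x\in k$ close to a given point $(x',x'')$.
If $x''$ is a small $p$th power, we obtain all such tensors for $L_1$.
If $x'$ and $1-x''$ are small, we obtain generators of
$V_1\otimes V_2$. By symmetry $K_2(k)/p=K_2(L_1)/p\oplus K_2(L_2)/p$.
Since $K_2/p\simeq H^2(-,\Fp)$ \cite{MeSu}, the map
$\G_1\star\G_2\to G_k$ is bijective on $H^1$ and $H^2$. It is therefore
an isomorphism.
\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{se:pf}

Let $w$ be a vector of cardinals supported on $[s,t]$, and let
$m\in\supp w$ with $m<n$. We define recursively what it means for
$(w,m)$ to be \emph{obstructed on $[s,t]$}. We require that
$w_s+w_t=1$ and that one of the following hold:
\begin{enumerate}
\item[($\alpha$)] $w_t=1$, $m=t$, and $\supp(w-e_t)$ has at least two
elements;
\item[($\beta$)] $w_t=1$, $m<t$, and $(w-e_t,m)$ is obstructed on
$[\min\supp w,\,t]$;
\item[($\gamma$)] $w_s=1$, $m>s$, and $(w-e_s,m)$ is obstructed on
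$[s,\,\max\supp w]$.
\end{enumerate}
On $[0,n]$ this recursion first removes $e_n$ if $w_n=1$. It then
removes $a_1,a_r,a_2,a_{r-1},\dots$ in turn, each of which must have
multiplicity one. It must stop at $m=a_{r+1-j}$ with at least two
indices left. So, outside the real case, (c) fails exactly when
$u=p^m+1$ with $(w,m)$ obstructed on $[0,n]$.

\begin{lemma}\label{le:peel}
Consider a nonreal triple of type $[s,t]$ over a countable field $k$,
with vector $w\ne0$.
\begin{enumerate}
\item Suppose that $w_t=0$. Then $w_s\ne0$. If $t'=\max\supp w$
exceeds $s$, then $\xi_{p^{n-t'}}\in k$, and there is a triple of type
$[s,t']$ over a countable field, with the same index, whose vector
$\bar w$ satisfies $w=\bar w+\kappa e_s$ with $\kappa\ge1$.
\item Suppose that $w_s=0$, $w_t=1$ and $w\ne e_t$. After replacing $k$
by a countable field giving the same triple, there is a henselization
$k'$ of $k$ such that $Z(k)\to Z(k')$ is a split surjection with kernel
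$P_t$. The triple over $k'$ has type $[\min\supp w,\,t]$ and vector
$w-e_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a field \emph{reduced} if it has no nontrivial $p$-henselian tame
valuation. By Zorn's lemma, $k$ has a $p$-henselian tame valuation $v$
with $\m$ maximal. Its residue field is reduced.

Suppose first that $k$ is reduced, that $Z(k)$ is not free over
$\Fp[G/H_t]$, and that $w_t=0$ or $(w_s,w_t)=(0,1)$. Apply
Proposition~\ref{pr:lg} to $G/H_t$ with $d=t-1$, and omit the
henselizations whose module is free. We obtain a split surjection
\begin{equation}\label{eq:dec}
    Z(k)\to Z(k_1)\oplus\dots\oplus Z(k_r),\qquad r\ge1,
\end{equation}
with free kernel, where each $Z(k_j)$ contains $P_t$ and is not free.
No map $Z(k)\to Z(k_j)$ is bijective. For a tame valuation this would
give $1+\m\subset k^{\times p}$, and for any other Lemma~\ref{le:wild}
would give $w_s=1$ and $w_t\ge1$. Counting summands $P_t$, we conclude
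that $w_t=1$ and that each $Z(k_j)$ contains exactly one $P_t$. In
particular, over a reduced field $w\ne0$ implies $w_t\ne0$.

(1). Apply Lemma~\ref{le:tame} to $v$, with $t'$ as defined there. If
$t'=s$ or $\bar w=0$, then $\supp w=\{s\}$. Otherwise
$\bar w_{t'}\ne0$, since the residue field is reduced. Then
$t'=\max\supp w<t$, so $A\ne1$, and the assertions follow.

(2). By Lemma~\ref{le:tame} we have $A=1$, so we may replace $k$ by the
residue field of $v$ and use \eqref{eq:dec}. Let the triple over $k_j$
have type $[s_j,t]$. By (1), $Z(k_j)$ contains $P_{s_j}$, so $s_j>s$.
If $r=2$, then \eqref{eq:dec} is bijective, and yet it kills the
nonzero class in $V$ that defines $K_{s+1}$. Hence $r=1$, and we take
$k'=k_1$.
\end{proof}

\begin{proposition}\label{pr:obs}
If a nonreal triple of type $[s,t]$ over a countable field has vector
$w$ and index $m$, then $(w,m)$ is not obstructed on $[s,t]$.
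\end{proposition}

\begin{proof}
Suppose that it is, and use induction on $t-s$. In case ($\gamma$),
Lemma~\ref{le:peel}(1) gives a triple of smaller type with vector
$w-e_s$ and index $m$, a contradiction. In the other cases take $k'$ as
in Lemma~\ref{le:peel}(2). The kernel of $V(k)\to V(k')$ is a line, and
it corresponds to $K_{s+1}$. Put $\zeta=\xi_{p^{n-t+1}}$, which has
degree $1$ or $p$ over $k$.

In case ($\alpha$), Lemma~\ref{le:peel}(1) for $k'$ gives
$\zeta\in k'$. Therefore $\zeta\in K_{s+1}\subset K_t$. By
\eqref{eq:kum}, $t$ is good, which contradicts $m=t$.

In case ($\beta$), $m+1$ is good. So $\zeta\in K_{m+1}$, and hence
$\zeta\in K_{s+1}\subset K_m$. Since $m$ is not good, $\chi$ does not
lift on $\G_m$. Thus the obstruction in $H^2(k,\Fp)$ to lifting $\chi$
is nonzero over $K_m$ and zero over $K_{m+1}$. It defines a nonzero
element of $K_m^\times/N(K_{m+1}^\times)$. The module $P_t$ contributes
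nothing to $Z^{H_m}/\tr Z^{H_{m+1}}$, so by \eqref{eq:norm} this
element remains nonzero over $K_mk'$. Hence the triple over $k'$ also
has index $m$, contrary to the induction hypothesis.
\end{proof}

\begin{proposition}\label{pr:real}
Let $w$ be a vector of cardinals supported on $[s,t]$, with $w=0$ or
$w_s+w_t\ge1$.
\begin{enumerate}
\item Some Galois pair with $\theta=1$ carries a triple of type $[s,t]$
with vector $w$. Its index is $-\infty$.
\item Let $m\in\supp w$, with $m<n$, and with $m<n-1$ if $p=2$. Suppose
that $(w,m)$ is not obstructed on $[s,t]$. Then some Galois pair
carries a triple of type $[s,t]$ with vector $w$ and index $m$. If
$m<t$, we may take $\theta\equiv1\bmod p^{n-t+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
All the groups below are Galois by Lemma~\ref{le:gal}. To \emph{extend}
a triple $\bar\G$ of type $[s,t']$ by $\kappa\ge1$ means to form
$\Z_p^\kappa\rtimes\bar\G$ with $\chi(\Z_p^\kappa)=H_{t'}$, regarded as
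having type $[s,t]$. By Lemma~\ref{le:tame}, this adds $\kappa e_s$ to
the vector and preserves the index.

Also $Z(\G_1\star\G_2)=Z(\G_1)\oplus Z(\G_2)$. By the Kurosh theorem
\cite[Theorem~4.2.1]{NSW}, $\chi$ lifts on $(\G_1\star\G_2)_r$ exactly
when it lifts on $(\G_1)_r$ and $(\G_2)_r$. So when
$\theta\equiv1\bmod p^{n-t+1}$, the index of a free product is the
larger of the two indices.

(1). We use induction on $|\supp w|$. For $w=0$ take $\Z_p$.

If $w_t\ne0$, let $w'$ be $w$ with the entry $w_t$ replaced by $0$. Let
$\G'$ realize $w'$ on $[\min\supp w',t]$, or let $\G'=\Z_p$ with
$\chi=0$ if $w'=0$. Take $\G'\star S$, where $S$ is free of rank $w_t$,
one generator $y$ has $\chi(y)=p^s$, and $\chi$ kills the others.

If $w_t=0$, let $w'$ be $w$ with the entry $w_s$ replaced by $0$.
Realize $w'$ on $[s,t']$, where $t'=\max\supp w'$, or $t'=t$ if $w'=0$.
Then extend by $w_s$.

(2). We use induction on $t-s$.

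\emph{Case 1}: $m=s$. A free product with a free group on which $\chi$
and $\theta$ are trivial supplies any value of $w_t$, so assume that
$w_t=0$. If $\supp w=\{s\}$, take $\Z_p^{w_s}\rtimes\langle y\rangle$
with $\chi(\Z_p^{w_s})=H_s$, $\chi(y)=0$ and $\theta(y)=1+p^{n-s}$.
Then $\chi$ does not lift, while $s+1$ is good by \eqref{eq:kum}. The
vector is $w$ by Lemma~\ref{le:tame}(1).

Otherwise the construction in (1) extends a triple $\G'\star S$ of type
$[s,t']$, with $t'<t$ and $\chi(\G')\subset H_{s+1}$. Before extending,
change $\theta(y)$ to $1+p^{n-t'}$. On $\G'\star S$ the character
$\chi$ still lifts, and $\xi_{p^{n-t'+1}}$ now generates $K_{s+1}$. So
the index becomes $s$.

\emph{Case 2}: $m=t$. If $w_s+w_t\ge2$ or $w=e_t$, realize $w-e_t$ by
(1). Take the free product with $\langle y\rangle\simeq\Z_p$, where
$\chi(y)=0$ and $\theta(y)=1+p^{n-t}$. Otherwise $w=e_t+\kappa e_{s'}$
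with $s<s'<t$, since ($\alpha$) fails. Take
$\langle x\rangle\star(\Z_p^\kappa\rtimes\langle y\rangle)$ with
\[
    \chi(x)=p^s,\quad \theta(x)=1,\quad \chi(y)=p^{s'},\quad
    \theta(y)=1+p^{n-t},\quad \chi(\Z_p^\kappa)=H_t.
\]
In both groups $\theta\not\equiv1\bmod p^{n-t+1}$ on $\ker\chi$, so the
index is $t$.

\emph{Case 3}: $s<m<t$. If $w_t\ge1$ and $w_s+w_t\ge2$, realize
$w-e_t-e_m$ on $[s,t]$ by (1). Realize $(e_m,m)$ on $[m,t]$ by Case 1,
and take the free product.

If $w_t=1$ and $w_s=0$, then $(w-e_t,m)$ is not obstructed on
$[\min\supp w,t]$. Realize it by induction, and take the free product
with $\langle x\rangle$, where $\chi(x)=p^s$ and $\theta(x)=1$.

If $w_t=0$, put $t'=\max\supp w<t$. The pair $(w-e_s,m)$ is not
obstructed on $[s,t']$. For $w_s=1$ this is because ($\gamma$) fails,
and for $w_s\ge2$ it is because both end entries are nonzero. Realize
it by induction and extend by $1$.
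\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
\emph{Sufficiency}. By (a) and Lemma~\ref{le:cyc}(1), $u=p^m+1$ with
$m=-\infty$ or $m\in\supp w$, and $T$ is determined by $(w,m)$. Outside
the real case apply Proposition~\ref{pr:real} on $[0,n]$.

In the real case, replace $w_{n-1}$ by $0$. By (b), the resulting
vector is realized by some $\G'$ as in Proposition~\ref{pr:real}(1).
Let $\G''=\Z_2^\kappa\rtimes G_{\mathbb R}$ with $1+\kappa=w_{n-1}$,
and map it onto $H_{n-1}$ through $G_{\mathbb R}$. It is the Galois
group of a power series field over $\mathbb R$, in which every sum of
two squares is a square. So $Z(\G'')$ is a sum of $w_{n-1}$ copies of
$P_{n-1}$. The group $\G'\star\G''$ has vector $w$. Its index is $n-1$,
because an involution maps to the generator of $H_{n-1}$.

\emph{Necessity}. Condition (a) was proved in section~\ref{se:t}. In
characteristic $p$ the maximal pro-$p$-quotient of $G_F$ is free, so
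$Z(F)$ is free and (b) and (c) hold. Let $\xi_p\in F$. The $w_i$ are
determined by the norm groups $S_i$, and $\chi$ lifts on $\G_r$ exactly
when $\xi_p\in N_{E/K_r}(E^\times)$ \cite{A}. Passing to a countable
elementary substructure of $(E,\sigma)$ therefore preserves $u$ and the
numbers $\min\{w_i,2\}$. So we may assume that $F$ is countable.
Outside the real case, (b) follows from Lemma~\ref{le:peel}(1) and (c)
from Proposition~\ref{pr:obs}.

In the real case suppose that (b) fails. Write $K_1=F(\sqrt a)$. Then
$S_1=V$, $S_n=\langle a\rangle$, and some $b\in F^\times$ lies outside
$S_{n-1}$. By Zorn's lemma choose a tame valuation with $\m$ maximal
subject to
\[
    a\notin F^{\times2}(1+\m),\qquad
    b\notin N(K_{n-1}^\times)F^{\times2}(1+\m).
\]
It extends uniquely to $E$, so each $S_i$ maps onto the corresponding
group for the henselization. The henselization therefore has the same
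three properties. By Lemma~\ref{le:tame} its value group is
$2$-divisible, so its residue field $k$ has them too.

Apply Proposition~\ref{pr:lg} to $k$ with $d=n-2$. The invariants of
the kernel lie in $S_{n-1}$, so $b\notin S_{n-1}(k_j)$ for some
henselization $k_j$. Since $S_n(k)=\langle a\rangle$ maps onto
$S_n(k_j)\ne0$, the element $a$ is not a square in $k_j$. By the
maximality of $\m$, the valuation of $k_j$ is not tame. As $Z(k_j)$ is
not free, Lemma~\ref{le:wild} gives it a summand $P_0$. This
contradicts $S_1=V$.
\end{proof}

\begin{proof}[Proof of Corollary to Theorem~\ref{th:1}]
The module $S_0/\Phi(S_0)$ is the product of $\langle\sigma^q\rangle$
and of free modules on the $\tau_i$. Let $T$ be its extension
$S/\Phi(S_0)$ modulo the relators. In case (1) we find $u=1$,
$w_0=w_n=0$ and $w\ne0$, so (b) fails. In case (2) we find $u=p^3+1$
and $w=(1,w_1,w_2,1,0)$ with $w_1,w_2\ne0$, so (c) fails with $r=4$ and
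$j=1$. A field whose absolute Galois group is pro-$p$ has
characteristic $p$ or contains $\xi_p$, so Theorem~\ref{th:1} applies.
\end{proof}

\section{Proof of Theorem~\ref{th:2}}\label{se:all}

Now $G$ is any finite group, with norm element $\nu$. Right modules are
regarded as left modules by inversion. Note that
$Z(T[\lambda])=Z(T)\oplus R^{(\lambda)}$, with $z$ in the first
summand. Our fields start from twisted group algebras, as in Saltman's
work on multiplicative invariants \cite{Sa}.

\begin{proof}[Proof of Theorem~\ref{th:2}]
Clearly $(2)\implies(3)$.

$(3)\implies(1)$. Write $Z(T[\lambda])=L/pL$ as in Lemma~\ref{le:h90},
and lift a basis of $R^{(\lambda)}$ to $L$. The lifts span a free
$\Z_pG$-module $P$ with $L/P$ torsion-free. Then $L/P$ is coflasque and
reduces to $Z(T)$.

$(1)\implies(2)$. Passing to an elementary submodule, we may assume
that $|L|\le\kappa$. Take exact sequences
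\[
    0\to L_1\to P\to L\to0,\qquad
    0\to L_1\to L_1\otimes\Z G\to L'\to0,
\]
with $P$ free of rank $\kappa$ and $L'$ free over $\Z$. Then $L'$ is
coflasque. Free $R$-modules are injective, so by Schanuel's lemma
$L'/pL'$ and $L/pL$ agree up to free summands of rank at most $\kappa$.
We may therefore assume that $L$ is free over $\Z$, that
$L/pL=Z(T[\kappa])$, and that $L=L_0\oplus e\Z G$ with $z$ the image of
some $x_0\in L_0$.

Put $x=x_0+pe$ and $M=L/x\Z G$. The module $x\Z G$ is free, so
$H^1(H,M)=0$ for all $H\le G$. The annihilator of $z$ in $R$ is
$\Fp\nu$, so $M[p]$ has order $p$ and is generated by $y=x\nu/p$.
Comparing components in $e\Z G$ shows that $y\notin pM$ and that $M$
has no torsion prime to $p$. Thus $M$ is the direct sum of
$\langle y\rangle$ and a free abelian group.

We use the following observation twice. If $G$ acts on a unique
factorization domain $D$ with fraction field $E$, then
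$E^\times/D^\times$ is a permutation module. Since
$\Ext^1_G(\Z[G/H],M)=H^1(H,M)=0$, every $G$-homomorphism
$D^\times\to M$ extends to $E^\times$.

Let $k=\Q(\xi_p)$ and $D=k[M]/(y-\xi_p)$. This is a Laurent polynomial
ring on which $G$ acts faithfully. Since $\mu_p$ is a direct factor of
$k^\times$, there is a $G$-retraction $D^\times=k^\times M\to M$.
Extend it to a retraction $r\colon E^\times\to M$ on the fraction
field. Given $H\le G$ and $b\in(\ker r)^H$, form
\[
    D'=E[Y_g^{\pm1}:g\in G]\Big/
    \Bigl(\textstyle\prod_{h\in H}Y_{gh}-g(b):g\in G\Bigr).
\]
This is a Laurent polynomial ring over $E$. Extend $r$ to its units by
$r(Y_g)=0$, and then to its fraction field. Now $b$ is an $H$-norm from
$\ker r$.

Iterating, we reach a field $E$ of cardinality $\kappa$ with
$E^\times=M\times C$ and $\hat H^0(H,C)=0$ for all $H$. By Hilbert's
Theorem 90 we also have $H^1(H,C)=0$. So $C$ is cohomologically
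trivial. As it has no $p$-torsion, $C/C^p$ is a projective $R$-module
\cite[Chapter~IX]{Se}. Put $F=E^G$.

It remains to identify $(Z(F),z)$. Choose a homomorphism of groups
$\phi\colon L\to\bar E^\times$ whose $p$th power is
$L\to M\subset E^\times$. The values $\phi(xg)$ lie in $\mu_p$ and have
product $\xi_p$. Since $zR\simeq R/\Fp\nu$, we may multiply $\phi$ by a
character $L\to\mu_p$ so that $\phi(x)=\xi_p$ and $\phi(xg)=1$ for
$g\ne1$. For $\gamma\in G_F$ and $l\in L$, define
$\delta_\gamma(l)\in\Fp$ and $f_l(\gamma)\in R$ by
\[
    \xi_p^{\delta_\gamma(l)}
    =\frac{\gamma\bigl(\phi(l\chi(\gamma))\bigr)}{\phi(l)},\qquad
    f_l(\gamma)=\sum_{g\in G}\delta_\gamma(lg^{-1})\,g.
\]
Then $l\mapsto f_l$ is an $R$-homomorphism $L/pL\to Z(F)$ with $f_x=z$.
Modulo coboundaries it is the Kummer map $M/pM\to H^1(E,\Fp)$. By
\eqref{eq:seq} it is injective with cokernel $C/C^p$. This projective
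module splits off and is absorbed by $R^{(\kappa)}$. Hence
$(Z(F),z)\simeq(Z(T[\kappa]),z)$, and Lemma~\ref{le:det} gives
$T_{E/F}\simeq T[\kappa]$.
\end{proof}

\end{document}
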